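# Upwards homogeneity of every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ryan-Smith, Schilhan and Wei characterised the two-step iterations of symmetric extensions $V\subseteq M\subseteq N$ whose second step adds no subset of $V$. For every ordinal $\alpha$, we give a combinatorial characterisation of the iterations whose second step adds no element of the $\alpha$-th iterated power set of $V$. Their theorem is the case $\alpha=1$. We show that the resulting hierarchy is strict at every ordinal. We also determine when these properties pass through limit stages of finite support iterations. For sets of ordinals, the only obstruction is a Cohen real.

## 1. Introduction

Let $V\models\mathsf{ZF}$. Put $\mathcal P^0(V)=V$, let $\mathcal P^{\alpha+1}(V)$ be the class of sets included in $\mathcal P^\alpha(V)$, and take unions at limits. For extensions $M,N$ of $V$, write
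$$M\equiv_\alpha N\quad\text{if}\quad M\cap\mathcal P^\alpha(V)=N\cap\mathcal P^\alpha(V).$$
Let $\mathscr S=\mathscr S_0*\dot{\mathscr S}_1=\langle\mathbb P,\mathcal G,\mathcal F\rangle$ be a two-step iteration of symmetric systems. A generic filter produces models $V\subseteq M\subseteq N$.

### Previous results

Modifying a notion of Karagila [K1], Ryan-Smith, Schilhan and Wei [RSW] call $\mathscr S$ *upwards homogeneous* if, for each $\Gamma\in\mathcal F$, densely many $u\in\mathbb P$ have this property: for all $(p,\dot q),(p,\dot q')\le u$ there is $\pi\in\Gamma$ with $\pi(p,\dot q)\parallel(p,\dot q')$. Their main theorem says that $\mathscr S$ is upwards homogeneous if and only if $M\equiv_1N$ for every generic.

Agreement at higher levels drives the constructions of Monro [Mo], Karagila [K1], Shani [Sh] and Hayut–Shani [HS]. It is obtained there by arguments tailored to the construction, typically by moving the ground model up a tower of intermediate models; see also [RSW, Proposition 4.1]. To my knowledge, no combinatorial condition on $\mathscr S$ in $V$ was known to characterise $M\equiv_\alpha N$ for any $\alpha\ge2$.

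Karagila and Schilhan [KS2] develop the general theory of iterations. They prove that a symmetric extension of a $\mathsf{ZFC}$ model satisfies the Kinna–Wagner principle $\mathsf{KWP}^*_{\kappa^+}$ for an associated cardinal $\kappa$. For limit stages, Karagila [K2, §9] proved a preservation theorem assuming that the iterands are homogeneous systems. Question 5.3 of [RSW] asks what happens at limits of upwards homogeneous iterations.

### New results

Let $\mathbb R$ be the set of pairs $r=(r^-,r^+)$ of conditions of $\mathbb P$ that have the same first coordinate, ordered coordinatewise.

**Definition.** For $r\in\mathbb R$ and $C\subseteq\mathcal G$, define $\mathsf U_\alpha(r,C)$ by recursion on $\alpha$. It holds if, for every $s\le r$:

- **(a)** there is $\pi\in C$ with $\pi s^-\parallel s^+$;
- **(b)** for all $\beta<\alpha$ and $\Delta\in\mathcal F$ there are $t\le s$ and $\pi\in C$ with $\mathsf U_\beta(t,\Delta\pi)$;
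- **(c)** for all $\beta<\alpha$ and $\Delta\in\mathcal F$ there are $t\le s$ and $\pi\in C$ with $\mathsf U_\beta(t,\pi\Delta)$.

Call $\mathscr S$ **$\alpha$-upwards homogeneous** if, for all $\beta<\alpha$ and $\Gamma\in\mathcal F$, the set $\{u\in\mathbb P:\mathsf U_\beta((u,u),\Gamma)\}$ is dense.

For $\alpha=1$ only clause (a) is present, and this is exactly upwards homogeneity. Clauses (b) and (c) require us to commit to the automorphism, up to a prescribed group $\Delta$, before seeing further extensions of the conditions.

**Theorem A.** *For every two-step iteration $\mathscr S$ over $V\models\mathsf{ZF}$ and every ordinal $\alpha$, the following are equivalent.*

1. *$\mathscr S$ is $\alpha$-upwards homogeneous.*
2. *$M\equiv_\alpha N$ for every generic.*

*They imply:*

3. *$M$ and $N$ have the same sets of rank less than $\alpha$, for every generic.*

*If $\mathbb P$ and $\mathcal F$ inject into $V_\eta$ for a limit ordinal $\eta$, and $\alpha\ge\eta\cdot\omega$, then all three statements are equivalent.*

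The assertions about (3) give a partial answer to [RSW, Question 5.2].

Say that a symmetric system has *size at most $\kappa$* if its forcing, its group and some base of its filter have size at most $\kappa$.

**Theorem B.**

1. *For every $\alpha$ there is an iteration that is $\alpha$-upwards homogeneous but not $(\alpha+1)$-upwards homogeneous. Its first step has size at most $|\alpha|+\aleph_0$, and its second step is an ordinary forcing.*
2. *Suppose $V\models\mathsf{ZFC}$, $\kappa$ is infinite and $\mathscr S_0$ has size at most $\kappa$. There is $\alpha<\kappa^+$ such that $M=N$ for every $\alpha$-upwards homogeneous iteration beginning with $\mathscr S_0$.*

So for first steps of size at most $\kappa$, the hierarchy has length exactly $\kappa^+$. Part (2) is a variant of the bound in [KS2], included to match part (1). Part (1) also yields a separation of $\mathsf{KWP}^*_\alpha$ from $\mathsf{KWP}_\alpha$ at every successor $\alpha$ (Corollary 6).

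**Theorem C.** *Let $\langle M_\xi:\xi\le\lambda\rangle$ be the models of a finite support iteration of symmetric systems over $V\models\mathsf{ZF}$, with $\lambda$ a limit ordinal. Let $\mu<\lambda$.*

1. *Suppose $M_\mu\equiv_\alpha M_\xi$ whenever $\mu\le\xi<\lambda$. Then $M_\mu\equiv_\alpha M_\lambda$ if and only if, for each $\beta<\alpha$, every increasing $\omega$-sequence in $M_\lambda$ of members of $M_\mu\cap\mathcal P^{\beta+1}(V)$ has its union in $M_\mu$. This holds whenever $\lambda$ has uncountable cofinality in $M_\lambda$.*
2. *If $M_\lambda$ contains a set of ordinals lying in no earlier $M_\xi$, then it contains a Cohen real over $M_\mu$. Hence, if $V\models\mathsf{ZFC}$ and the hypothesis of (1) holds for $\alpha=1$, then $M_\mu\equiv_1M_\lambda$ if and only if $M_\lambda$ contains no Cohen real over $M_\mu$.*
3. *For each $\alpha$ that is zero or a successor, there is such an iteration of length $\omega$ with $M_n=M_1$ for $1\le n<\omega$ and $M_1\equiv_\alpha M_\omega$, but $M_1\not\equiv_{\alpha+1}M_\omega$.*

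This gives an answer to [RSW, Question 5.3]. By (3), preservation at limits can fail, and Cohen reals do not detect its failure at higher levels.

**Sources of ideas.** Section 3 adapts the Scott analysis, in the form used for group actions by Hjorth [Hj]. Its bottom level is the symmetrised generic of [RSW]. Comparing two mutually generic evaluations is the idea behind pinned names [LZ]. The example in Section 5 is inspired by Polishable subgroups of high Solecki rank [So, Lu]. Theorem C(2) refines the classical fact that finite support iterations add Cohen reals.

## 2. Conventions

We work in $\mathsf{ZF}$ unless stated otherwise. "Generic" means $V$-generic for the whole forcing. As usual, one may take $V$ countable and transitive, or read statements about all generics as forcing statements. The forcing language has a predicate for $V$.

In a symmetric system $\langle\mathbb P,\mathcal G,\mathcal F\rangle$, the group $\mathcal G$ acts on $\mathbb P$ by automorphisms fixing the top condition $1$, and $\mathcal F$ is a normal filter of subgroups. We write $\mathsf{HS}$ for the class of hereditarily symmetric names, and $X^\bullet=\{(1,\dot x):\dot x\in X\}$. Recall that $(\pi\dot x)^{\pi G}=\dot x^G$. For a subgroup $\Gamma$, put $\Gamma G=\{\gamma p:\gamma\in\Gamma,\ p\in G\}$.

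The classes $\mathcal P^\alpha(V)$ are transitive and increase with $\alpha$. Every set of rank less than $\alpha$ belongs to $\mathcal P^\alpha(V)$. Every member of $\mathcal P^\alpha(V)\setminus V$ belongs to $\mathcal P^{\beta+1}(V)$ for some $\beta<\alpha$.

We use only the following facts about the symmetric system $\mathscr S=\mathscr S_0*\dot{\mathscr S}_1$; see [KS2, §3].

- **(I1)** $\mathbb P$ is a dense suborder of $\mathbb P_0*\dot{\mathbb P}_1$ of the form $\mathbb P_0\times Q$, where $Q$ is a set of names.
- **(I2)** For generic $G=G_0*G_1$, the models $M=\mathsf{HS}_{\mathscr S_0}^{G_0}$ and $N=\mathsf{HS}_{\mathscr S}^G$ satisfy $\mathbb P_1\in M\subseteq N\subseteq M[G_1]$.

Theorem A will be proved for every symmetric system with these two properties.

## 3. A back-and-forth analysis of symmetric names

In this section $\langle\mathbb P,\mathcal G,\mathcal F\rangle$ is any symmetric system. For generics $G,H$ and $\Gamma\in\mathcal F$, write $G\sim^\Gamma_\alpha H$ if the following holds:

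> whenever $\dot x\in\mathsf{HS}$ is fixed by $\Gamma$ and one of $\dot x^G,\dot x^H$ lies in $\mathcal P^{\alpha+1}(V)$, we have $\dot x^G=\dot x^H$.

This relation becomes finer as $\alpha$ grows or $\Gamma$ shrinks. For $\pi\in\mathcal G$,
$$G\sim^\Gamma_\alpha H\iff \pi G\sim_\alpha^{\pi\Gamma\pi^{-1}}\pi H.\tag{1}$$

We construct a single name that determines the relation. Fix a limit ordinal $\eta$ such that $\mathbb P$ and $\mathcal F$ inject into $V_\eta$. Fix an injection $e:\mathcal F^{<\omega}\times\mathbb P\to V_\eta$ each of whose values has $\emptyset$ as an element. Call these values *labels*. For $w\in\mathcal F^{<\omega}$ with last entry $\Gamma$, define recursively
$$\dot\tau_{\alpha,w}=\{(\gamma p,\ e(w,p)\check{\ }\,):p\in\mathbb P,\ \gamma\in\Gamma\}\ \cup\ \{\gamma\dot\tau_{\beta,w^\frown\Delta}:\beta<\alpha,\ \Delta\in\mathcal F,\ \gamma\in\Gamma\}^\bullet.$$
By induction, this name is in $\mathsf{HS}$ and is fixed by $\Gamma$. Its value is
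$$\tau^G_{\alpha,w}=\{e(w,p):p\in\Gamma G\}\cup\{\tau^{\gamma G}_{\beta,w^\frown\Delta}:\beta<\alpha,\ \Delta\in\mathcal F,\ \gamma\in\Gamma\}.\tag{2}$$
Again by induction, $\tau^G_{\alpha,w}$ lies in $\mathcal P^{\alpha+1}(V)$ and has rank at most $\eta+\alpha$.

Each set (2) is nonempty and has only nonempty elements, so it is not a label. The labels in it determine $w$. It also determines $\alpha$: inductively, its other elements determine their ordinal indices, and $\alpha$ is the set of those indices.

**Lemma 1.** *Let $G,H$ be generic and let $w$ have last entry $\Gamma$. The following are equivalent.*

- *(i) $G\sim^\Gamma_\alpha H$.*
- *(ii) $\tau^G_{\alpha,w}=\tau^H_{\alpha,w}$.*
- *(iii) $\Gamma G=\Gamma H$, and for all $\beta<\alpha$ and $\Delta\in\mathcal F$ there are $\gamma,\gamma'\in\Gamma$ with $\gamma G\sim_\beta^\Delta H$ and $G\sim^\Delta_\beta\gamma'H$.*

*Proof.* We use induction on $\alpha$. The implication (i)⇒(ii) follows from the properties of $\dot\tau_{\alpha,w}$ just listed.

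Assume (ii). Comparing labels gives $\Gamma G=\Gamma H$. Given $\beta<\alpha$ and $\Delta$, the set $\tau^H_{\beta,w^\frown\Delta}$ belongs to $\tau^G_{\alpha,w}$. Since it determines its indices, it equals $\tau^{\gamma G}_{\beta,w^\frown\Delta}$ for some $\gamma\in\Gamma$. By induction, $\gamma G\sim^\Delta_\beta H$. Interchanging $G$ and $H$ gives $\gamma'$. So (iii) holds.

For (iii)⇒(i), first note the following for any subgroup $\Delta$ and generics $K,K'$.

> $(*)$ If $\Delta K=\Delta K'$, then $V[K]$ and $V[K']$ satisfy the same statements about names fixed by $\Delta$.

Indeed, if $p\in K$ forces such a statement, then some $\Delta$-translate of $p$ lies in $K'$ and forces the same statement.

Assume (iii), and let $\dot x$ be as in the definition of $\sim_\alpha^\Gamma$. By $(*)$, both $\dot x^G$ and $\dot x^H$ lie in $\mathcal P^{\alpha+1}(V)$, and they have the same elements from $V$.

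Let $y\in\dot x^G\setminus V$. Then $y\in\mathcal P^{\beta+1}(V)$ for some $\beta<\alpha$, and $y=\dot y^G$ for some $\dot y\in\mathsf{HS}$. Put $\Delta=\Gamma\cap\operatorname{sym}(\dot y)$, and take $\gamma'\in\Gamma$ with $G\sim^\Delta_\beta\gamma'H$. Then $\dot y^{\gamma'H}=y$. By induction $\Delta G=\Delta\gamma'H$, so $(*)$ gives
$$y=\dot y^{\gamma'H}\in\dot x^{\gamma'H}=\dot x^H.$$
Thus $\dot x^G\subseteq\dot x^H$. The other inclusion is symmetric. ∎

## 4. Proof of Theorem A

Assume (I1) and (I2). We may regard $\mathbb R$ as a dense suborder of $\mathbb P_0*(\dot{\mathbb P}_1\times\dot{\mathbb P}_1)$. It adds two $\mathbb P$-generics $G^\pm=G_0*G_1^\pm$, where $G_1^-$ and $G_1^+$ are mutually generic over $V[G_0]$.

If $s\in\mathbb R$ and $v\le s^+$, there is $t\le s$ with $t^+=v$: replace the first coordinate of $s^-$ by that of $v$. The same holds with the signs exchanged.

**Lemma 2.** *For all $r\in\mathbb R$, $\Gamma\in\mathcal F$ and $\pi\in\mathcal G$,*
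$$\mathsf U_\alpha(r,\Gamma\pi)\iff r\Vdash_{\mathbb R}\pi G^-\sim^\Gamma_\alpha G^+.$$

*Proof.* We use induction on $\alpha$. Put $C=\Gamma\pi$. By Lemma 1, $\pi G^-\sim_\alpha^\Gamma G^+$ is equivalent to the conjunction of:

- (a′) $\Gamma\pi G^-=\Gamma G^+$;
- (b′) for all $\beta<\alpha$ and $\Delta\in\mathcal F$, some $\sigma\in C$ satisfies $\sigma G^-\sim_\beta^\Delta G^+$;
- (c′) for all $\beta<\alpha$ and $\Delta\in\mathcal F$, some $\sigma\in C$ satisfies $\sigma G^-\sim_\beta^{\sigma\Delta\sigma^{-1}}G^+$.

To obtain (c′), note that $\pi\Delta\pi^{-1}$ ranges over $\mathcal F$ as $\Delta$ does. By (1), the relation $\pi G^-\sim_\beta^{\pi\Delta\pi^{-1}}\gamma'G^+$ is equivalent to the one in (c′) for $\sigma=\gamma'^{-1}\pi$.

A condition $r$ forces that some $\sigma\in C$ has a given property exactly when every $s\le r$ has an extension forcing that property for a particular $\sigma\in C$. By induction, therefore, $r$ forces (b′) if and only if (b) holds for all $s\le r$. Since $(\sigma\Delta\sigma^{-1})\sigma=\sigma\Delta$, the same is true of (c′) and (c). It remains to compare (a′) and (a).

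Suppose $r$ forces (a′), and take a generic containing a given $s\le r$. Then $\pi s^-\in\Gamma G^+$, so $\sigma s^-\in G^+$ for some $\sigma\in C$. Hence $\sigma s^-\parallel s^+$.

Conversely, suppose (a) holds for all $s\le r$. Given such an $s$, take $\sigma\in C$ and $v\le\sigma s^-,s^+$. There is $t\le s$ with $t^+=v$, and it forces $\pi s^-\in\Gamma G^+$. There is also $t'\le s$ with $t'^-=\sigma^{-1}v$, and it forces $s^+\in\Gamma\pi G^-$. The sets $\Gamma G^+$ and $\Gamma\pi G^-$ are upwards closed. By density, $r$ forces both $\pi G^-\subseteq\Gamma G^+$ and $G^+\subseteq\Gamma\pi G^-$. This gives (a′). ∎

The next lemma is standard.

**Lemma 3.** *If $G=G_0*G_1$ is generic and $K\subseteq\mathbb P_1$ is $V[G]$-generic, then $M[K]\cap V[G]=M$.*

*Proof.* Let $x$ be in the intersection. By $\in$-induction we may assume $x\subseteq Y$ for some $Y\in M$. Write $x=\dot z^K$ with $\dot z\in M$, and take $q\in K$ forcing $\dot z=\check x$ over $V[G]$. Then $x=\{y\in Y:q\Vdash\check y\in\dot z\}$. Forcing for atomic formulas is absolute between $M$ and $V[G]$, so $x\in M$. ∎

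*Proof of Theorem A.* (1)⇒(2). Let $G$ be generic and $x\in(N\cap\mathcal P^\alpha(V))\setminus V$. Take $\beta<\alpha$ with $x\in\mathcal P^{\beta+1}(V)$. Write $x=\dot x^G$ with $\dot x\in\mathsf{HS}$, and let $\Gamma=\operatorname{sym}(\dot x)$. There is $u=(p,\dot q)\in G$ with $\mathsf U_\beta((u,u),\Gamma)$.

Let $K\subseteq\mathbb P_1$ be $V[G]$-generic with $\dot q^{G_0}\in K$. The pair $(G,G_0*K)$ comes from an $\mathbb R$-generic containing $(u,u)$. By Lemma 2, $G\sim_\beta^\Gamma G_0*K$. Hence $x=\dot x^{G_0*K}\in M[K]$, by (I2). Lemma 3 gives $x\in M$.

(2)⇒(1). Fix $\beta<\alpha$ and $\Gamma\in\mathcal F$, and put $\dot\tau=\dot\tau_{\beta,\langle\Gamma\rangle}$. Its value always lies in $N\cap\mathcal P^{\beta+1}(V)$, and therefore in $M\subseteq V[G_0]$. So for densely many $u\in\mathbb P$ there is a $\mathbb P_0$-name $\dot y$ with $u\Vdash\dot\tau=\dot y$. For each such $u$,
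$$(u,u)\Vdash \dot\tau^{G^-}=\dot y^{G_0}=\dot\tau^{G^+}.$$
Lemmas 1 and 2 give $\mathsf U_\beta((u,u),\Gamma)$.

Clearly (2) implies (3). Finally, suppose (3) holds and $\alpha\ge\eta\cdot\omega$. For $\beta<\alpha$, the value of $\dot\tau_{\beta,\langle\Gamma\rangle}$ has rank at most $\eta+\beta<\eta+\alpha=\alpha$. So it lies in $M$, and the preceding paragraph gives (1). ∎

## 5. Proof of Theorem B

### 5.1 The construction

Fix an ordinal $\alpha$. We define a well-founded tree $T$ of finite sequences. Each node $t$ has a *height* $h(t)$, which is $-1$ or an ordinal.

- The root $\varnothing$ has height $\alpha$.
- A node $t$ with $h(t)\ge0$ has a child $t^\frown(\beta,n)$ of height $\beta$ for each $-1\le\beta<h(t)$ and $n<\omega$.
- The nodes of height $-1$ are the leaves.

Order the set $\operatorname{ch}(t)$ of children of a non-leaf $t$ lexicographically. It has no greatest element. For $\beta<h(t)$, the children of height less than $\beta$ form a proper initial segment.

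We identify sets of nodes with their characteristic functions and add modulo 2. Let $B_t$ be the group generated by the proper initial segments of $\operatorname{ch}(t)$. Its members are bounded in $\operatorname{ch}(t)$, and it is closed under intersections. Put
$$\mathcal G=\bigoplus_{t\text{ not a leaf}}B_t,$$
viewed as a group of subsets of $T$. For $Z\subseteq T$ and $s\in T$, put $Z[s]=\sum_{t\subseteq s}Z(t) \bmod 2$.

Let $\mathbb P_0$ consist of the finite partial functions from the leaves to $2$, ordered by extension. The action is $(\pi p)(\ell)=p(\ell)+\pi[\ell]$.

A *support* is a pair $(E,J)$, where $E$ is a finite subtree of $T$ containing the root, and $J$ is a proper initial segment of $\operatorname{ch}(\varnothing)$ including $E\cap\operatorname{ch}(\varnothing)$. Let $\mathcal F$ be generated by the groups
$$\Gamma_{E,J}=\{\pi\in\mathcal G:\ \pi\cap J=\emptyset,\text{ and }\pi\cap\operatorname{ch}(t)=\emptyset\text{ for all }t\in E\setminus\{\varnothing\}\}.$$
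As $\mathcal G$ is abelian, $\mathscr S_0=\langle\mathbb P_0,\mathcal G,\mathcal F\rangle$ is a symmetric system. It has size at most $|\alpha|+\aleph_0$. Note that $\pi[t]=0$ whenever $\pi\in\Gamma_{E,J}$ and $t\in E$.

We attach two names $\dot a_t^0,\dot a_t^1$ to each $t\ne\varnothing$. For a leaf $\ell$, put
$$\dot a^i_\ell=\{(p,\ \langle\ell,p(\ell)+i\rangle\check{\ }\,):p\in\mathbb P_0,\ \ell\in\operatorname{dom}p\}.$$
For a non-leaf $t\neq\varnothing$ and $b\in B_t$, put
$$\dot x^i_{t,b}=\bigcup_{s\in\operatorname{ch}(t)}\dot a_s^{\,i+b(s)},\qquad \dot a^i_t=\{\dot x^i_{t,b}:b\in B_t\}^\bullet.$$
Since $\pi[s]=\pi[t]+\pi(s)$ for $s\in\operatorname{ch}(t)$, induction on height gives
$$\pi\dot a^i_t=\dot a_t^{\,i+\pi[t]},\qquad \pi\dot x^i_{t,b}=\dot x^{\,i+\pi[t]}_{t,\ b+(\pi\cap\operatorname{ch}(t))}.\tag{3}$$
These names are fixed by $\Gamma_{E,J}$ when $t\in E$, so they are all hereditarily symmetric. We drop the dots to denote their values.

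**Lemma 4.** *The sets $a^i_t$ are nonempty and pairwise disjoint, and $a_t^i\subseteq\mathcal P^{h(t)+1}(V)$. The set $x^i_{t,b}$ determines $t$, $i$ and $b$.*

*Proof.* Nonemptiness is clear, and the inclusion follows by induction on height.

For the rest, use induction on the larger of the heights of the two nodes being compared. For leaves, the sets are distinct singletons of ordered pairs. By induction each $x^i_{t,b}$ is infinite, so it is not an ordered pair. Suppose $x^i_{t,b}=x^j_{t',b'}$. By induction the two unions have the same pieces. So $t=t'$, and $i+b(s)=j+b'(s)$ for every $s\in\operatorname{ch}(t)$. Since $b$ and $b'$ are bounded, $i=j$. Hence $b=b'$. ∎

Let $\mathbb Q$ consist of the functions $f:J\to2$ such that $J$ is a proper initial segment of $\operatorname{ch}(\varnothing)$ and $f^{-1}(1)\in B_\varnothing$, ordered by extension. Let $\mathcal G$ act by $(\pi f)(s)=f(s)+\pi(s)$. Put
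$$\dot q_f=\bigcup_{s\in\operatorname{dom}f}\dot a_s^{f(s)},\qquad\dot{\mathbb P}_1=\{\dot q_f:f\in\mathbb Q\}^\bullet,$$
and order $\mathbb P_1$ by reverse inclusion. By (3), $\pi\dot q_f=\dot q_{\pi f}$. Thus $\dot{\mathbb P}_1$ is hereditarily symmetric and fixed by $\mathcal G$. By Lemma 4, $f\mapsto q_f$ is an isomorphism from $\mathbb Q$ onto $\mathbb P_1$ in $V[G_0]$. The second step of our iteration is forcing with $\mathbb P_1$.

We work with the presentation $\mathscr S=\langle\mathbb P_0\times\mathbb Q,\mathcal G,\mathcal F\rangle$, with the diagonal action. Identifying $f$ with $\dot q_f$ gives (I1).

For (I2), we check that $N=M[G_1]$. Every $\mathscr S_0$-name can be read as an $\mathscr S$-name, and $G_1$ has the invariant name $\{((1,f),\dot q_f):f\in\mathbb Q\}$. So $M[G_1]\subseteq N$. Conversely, the usual translation
$$[\dot x]=\{(p,\langle\dot q_f,[\dot y]\rangle^\bullet):((p,f),\dot y)\in\dot x\}$$
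commutes with $\mathcal G$. It sends $\mathscr S$-names to $\mathscr S_0$-names for $\mathbb P_1$-names with the same final value. So $N\subseteq M[G_1]$.

By Theorem A, $\alpha$-upwards homogeneity depends only on the models produced. It therefore suffices to prove B(1) for this presentation.

### 5.2 Proof of B(1)

Let $g=\bigcup G_1\in N$. By Lemma 4, $g\in\mathcal P^{\alpha+1}(V)$ and $G_1=\{q\in\mathbb P_1:q\subseteq g\}$. The forcing $\mathbb P_1$ is atomless, so $g\notin M$. Thus $\mathscr S$ is not $(\alpha+1)$-upwards homogeneous.

To show that it is $\alpha$-upwards homogeneous, write members of $\mathbb R$ as triples $r=(p,f,f')$. For $\beta\ge-1$, $\pi\in\mathcal G$ and a support $(E,J)$, call $(r,\pi,E,J)$ *$\beta$-good* if:

- **(G1)** $\pi f$ and $f'$ are defined and equal on $J$;
- **(G2)** every child of the root outside $J$ has height at least $\beta$;
- **(G3)** there is $Z\subseteq T\setminus E$, consisting of nodes of height at least $\beta$, such that $\pi[\ell]=Z[\ell]$ for every leaf $\ell$.

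The set $Z$ need not belong to $\mathcal G$.

**Lemma 5.** *Let $(r,\pi,E,J)$ be $\beta$-good, let $-1\le\beta'<\beta$, and let $s\le r$. Let $(E',J')$ be a support with $E\subseteq E'$ and $J\subseteq J'$. Then there are $s'\le s$ and $\pi'\in\pi+\Gamma_{E,J}$ such that $(s',\pi',E',J')$ is $\beta'$-good.*

*Proof.* Extend the two functions in $s$ by zeros to obtain $s'=(p,f,f')$ with both defined on $J'$. Put
$$d=\{t\in J':(\pi f)(t)\ne f'(t)\}\in B_\varnothing.$$
By (G1), $d\cap J=\emptyset$. Hence $d\in\Gamma_{E,J}$ and $d\cap E=\emptyset$. Let $Z$ witness (G3), and put $Z_1=Z+d$. By (G2), $Z_1$ consists of nodes outside $E$ of height at least $\beta$.

For each of the finitely many $t\in Z_1\cap E'$, choose a proper initial segment $b_t$ of $\operatorname{ch}(t)$ containing all children that lie in $E'$ or have height less than $\beta'$. This is possible because $\beta'<h(t)$. None of these nodes $t$ is in $E$, so $\gamma=\sum_t b_t$ belongs to $\Gamma_{E,J}$ and acts trivially on $\mathbb Q$.

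Put $\pi'=\pi+d+\gamma$. Then (G1) and (G2) hold for the new tuple. For (G3), put
$$Z'=(Z_1\setminus E')+\sum_{t\in Z_1\cap E'}(\operatorname{ch}(t)\setminus b_t).$$
Its nodes lie outside $E'$ and have height at least $\beta'$. For a non-leaf $t$ and a leaf $\ell$, we have $\{t\}[\ell]=\operatorname{ch}(t)[\ell]$. Therefore $Z'[\ell]=Z_1[\ell]+\gamma[\ell]=\pi'[\ell]$. ∎

We show by induction on $\beta\ge0$ that every $\beta$-good tuple satisfies $\mathsf U_\beta(r,\pi+\Gamma_{E,J})$. Let $s=(p,f,f')\le r$.

For (a), apply Lemma 5 with $\beta'=-1$, $E'\supseteq\operatorname{dom}p$ and $J'\supseteq\operatorname{dom}f\cup\operatorname{dom}f'$. Since $E'$ is a subtree, (G3) gives $\pi'[\ell]=0$ for all leaves in $E'$. So $\pi'p=p$. By (G1), $\pi'f$ and $f'$ are compatible. Hence $\pi's^-\parallel s^+$.

Clauses (b) and (c) coincide because $\mathcal G$ is abelian. Given an ordinal $\beta'<\beta$ and $\Delta\in\mathcal F$, apply Lemma 5 with $\Gamma_{E',J'}\le\Delta$. By induction, $\mathsf U_{\beta'}(s',\pi'+\Gamma_{E',J'})$ holds. The definition of $\mathsf U$ is monotone in its second argument, so $\mathsf U_{\beta'}(s',\pi'+\Delta)$ holds. This completes the induction.

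Now let $\beta<\alpha$ and $\Gamma\in\mathcal F$. Choose $(E,J)$ such that $\Gamma_{E,J}\le\Gamma$ and $J$ contains all children of the root of height less than $\beta$. The conditions $u=(p,f)$ with $J\subseteq\operatorname{dom}f$ are dense. For each of them, $((u,u),\emptyset,E,J)$ is $\beta$-good, so $\mathsf U_\beta((u,u),\Gamma)$ holds. ∎

### 5.3 Proof of B(2)

Let $\mathscr S_0=\langle\mathbb P_0,\mathcal G_0,\mathcal F_0\rangle$ now be any system of size at most $\kappa$, with filter base $\mathcal B$ of size at most $\kappa$. Apply Section 3 to it. In $V[G_0]$, the sets
$$D_\beta=\{(\pi,\sigma,\Gamma)\in\mathcal G_0\times\mathcal G_0\times\mathcal B:\pi G_0\sim^\Gamma_\beta\sigma G_0\}$$
decrease with $\beta$. Since $\kappa^+$ is preserved, $D_\rho=D_{\rho+1}$ for some $\rho<\kappa^+$. In Lemma 1(iii) it suffices to consider $\Delta\in\mathcal B$. Induction therefore gives $D_\beta=D_\rho$ for all $\beta\ge\rho$. As $|\mathbb P_0|\le\kappa$, one $\rho<\kappa^+$ works for all $G_0$.

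We show that $M\equiv_{\rho+2}N$ implies $M=N$. Let $x\in N$. By $\in$-induction assume $x\subseteq M$. Take a set $Y\in V$ of $\mathscr S_0$-names whose values include every element of $x$. In $V$, fix an injection $k$ on $Y$ whose values contain $\emptyset$ and are not labels. Let $F$ consist of all pairs
$$\big\langle\,\tau^{\pi G_0}_{\rho,\langle\Gamma\rangle}\cup\{k(\dot y)\},\ \ \dot y^{\pi G_0}\big\rangle,$$
where $\dot y\in Y$, $\Gamma\in\mathcal B$, $\Gamma\le\operatorname{sym}(\dot y)$ and $\pi\in\mathcal G_0$. These are the values of a $\mathcal G_0$-invariant set of $\mathscr S_0$-names, so $F\in M$.

Suppose two such pairs, given by $\pi$ and $\sigma$, have the same first coordinate. Then they have the same $\dot y$ and $\Gamma$, and $(\pi,\sigma,\Gamma)\in D_\rho$. This triple lies in every $D_\beta$, so the second coordinates agree. Thus $F$ is a function, and its domain is included in $\mathcal P^{\rho+1}(V)$. It follows that $F^{-1}[x]\in N\cap\mathcal P^{\rho+2}(V)\subseteq M$, and so $x\in M$.

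By Theorem A, $\alpha=\rho+2$ is as required. ∎

### 5.4 Kinna–Wagner principles

The principle $\mathsf{KWP}_\alpha$ says that every set injects into $\mathcal P^\alpha(\theta)$ for some ordinal $\theta$. The principle $\mathsf{KWP}^*_\alpha$ says that every set is the image of a subset of some $\mathcal P^\alpha(\theta)$. Karagila and Schilhan [KS1] show that they are equivalent when $\alpha$ is not a successor, and observe that a model of Monro separates them at $\alpha=1$.

**Corollary 6.** *If $V\models\mathsf{ZFC}$ and $\alpha=\beta+1$, then the model $M$ of §5.1 satisfies $\mathsf{KWP}^*_\alpha+\neg\mathsf{KWP}_\alpha$.*

*Proof.* We use the standard $\mathsf{ZF}$ coding of finite sequences from $\mathcal P^\gamma(\theta)$ by elements of $\mathcal P^\gamma(\theta)$, for infinite $\theta$. Let $s_0,s_1,\dots$ be the children of the root of height $\beta$, and let $J_*$ be the set of the other children. Let $z$ be the zero function on $J_*$.

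Suppose $j\in M$ injects $\{a^i_{s_n}:n<\omega,\ i<2\}$ into $\mathcal P^\alpha(\theta)$. Let $c_n$ be the one of $a^0_{s_n},a^1_{s_n}$ included in $g$. The set $\{(n,y):y\in j(c_n)\}$ lies in $N$ and is coded by a subset of $\mathcal P^\beta(\theta)^M$. Since $M\equiv_\alpha N$, it lies in $M$, and so does $\langle c_n:n<\omega\rangle$. But $g$ is the union of the $c_n$ and one element of $\mathbb P_1$. This contradicts $g\notin M$.

For $\mathsf{KWP}^*_\alpha$, use the cofinal family of supports $(E,J)$ with $J_*\subseteq J\subseteq J_*\cup E$. Let $\dot w_{E,J}$ name the finite list consisting of $\dot q_z$ and the $\dot x^0_{t,\emptyset}$ for non-leaves $t\in E\setminus\{\varnothing\}$. By (3) and Lemma 4, $(\pi\dot w_{E,J})^{G_0}$ is a list of elements of $\mathcal P^\alpha(V)$ that determines $\pi+\Gamma_{E,J}$. So, for any set $Y$ of $\mathscr S_0$-names,
$$\big(\dot y,E,J,(\pi\dot w_{E,J})^{G_0}\big)\longmapsto(\pi\dot y)^{G_0}\qquad(\dot y\in Y,\ \Gamma_{E,J}\le\operatorname{sym}(\dot y),\ \pi\in\mathcal G)$$
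is a well-defined function. It has an invariant name, so it lies in $M$. Its range contains the values of all names in $Y$. By choice in $V$, the ground-model sets involved can be coded by ordinals. Hence its domain injects into some $\mathcal P^\alpha(\theta)$ in $M$. ∎

## 6. Proof of Theorem C

We use the following setting. Let $\langle\mathbb P,\mathcal G,\mathcal F\rangle$ be a symmetric system. Let $\langle\mathbb A_\xi:\xi\le\lambda\rangle$ be an increasing chain of $\mathcal G$-invariant complete suborders, with unions at limits and $\mathbb A_\lambda=\mathbb P$. Put $G|\xi=G\cap\mathbb A_\xi$, and let $M_\xi$ be the extension by $\langle\mathbb A_\xi,\mathcal G,\mathcal F\rangle$.

A finite support iteration [KS2, §4] has this form, with $\mathbb A_\xi$ the set of conditions supported below $\xi$. Under restriction of automorphisms to the first $\xi$ coordinates, images and preimages of filter groups are filter groups. So $M_\xi$ is the usual $\xi$-th model.

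Let $x\in M_\lambda$ and $x\subseteq Y\in M_\mu$. Choose hereditarily symmetric names $\dot x,\dot Y$ for these sets, with $\dot Y$ an $\mathbb A_\mu$-name. For $\mu\le\xi\le\lambda$, let $\dot d_\xi$ consist of all $(p,\langle\dot y,\check\imath\rangle^\bullet)$ such that $p\in\mathbb A_\xi$, $\dot y$ appears in $\dot Y$, $i<2$, and
$$p\Vdash_{\mathbb P}\ \dot y\in\dot Y\wedge(\dot y\in\dot x\leftrightarrow\check\imath=1).$$
Thus $d_\xi$ is the part of the characteristic function of $x$ on $Y$ that is decided by $G|\xi$.

All the names $\dot d_\xi$ are fixed by $\operatorname{sym}(\dot x)\cap\operatorname{sym}(\dot Y)$. Hence $d_\xi\in M_\xi$, and $\langle d_\xi:\mu\le\xi\le\lambda\rangle\in M_\lambda$. This sequence is increasing and continuous, and $d_\lambda$ is the whole characteristic function.

**Proof of (1).** The stated condition is necessary, since the union of a sequence of members of $\mathcal P^{\beta+1}(V)$ lies in $\mathcal P^{\beta+1}(V)$.

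Conversely, suppose $M_\mu\not\equiv_\alpha M_\lambda$, and let $x$ be $\in$-minimal in $(M_\lambda\cap\mathcal P^\alpha(V))\setminus M_\mu$. Then $x\subseteq M_\mu$, and $x\in\mathcal P^{\beta+1}(V)$ for some $\beta<\alpha$. Put $x_\xi=d_\xi^{-1}(1)\subseteq x$. For $\xi<\lambda$ the hypothesis gives $x_\xi\in M_\mu$, so $x_\xi\ne x$.

In $M_\lambda$, let $\xi_0=\mu$, and let $\xi_{n+1}$ be least with $x_{\xi_n}\subsetneq x_{\xi_{n+1}}$. By continuity each $\xi_n<\lambda$. Put $\delta=\sup_n\xi_n$. It suffices to prove $\delta=\lambda$. Then $x=\bigcup_nx_{\xi_n}$ violates the stated condition, and $\lambda$ has cofinality $\omega$ in $M_\lambda$.

Suppose $\delta<\lambda$. Then $x_\delta=\dot z^G$ for an $\mathbb A_\mu$-name $\dot z$. Some $p\in G|\delta$ forces $\dot z=\dot d_\delta^{-1}(1)$, and therefore forces $\dot z\subseteq\dot x\cap\dot Y$. Take $n$ with $p\in\mathbb A_{\xi_n}$.

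Let $y\in x_\delta$, say $y=\dot y^G$ with $\dot y$ appearing in $\dot Y$. Some condition of $G|\mu$ forces $\dot y\in\dot z$. A common extension of it and $p$ in $G|\xi_n$ shows that $y\in x_{\xi_n}$. So $x_\delta=x_{\xi_n}$, a contradiction. ∎

**Proof of (2).** Let $x\in M_\lambda$ be a subset of an ordinal $\theta$ lying in no earlier model, and take $\dot Y=\check\theta$. For any generic, attempt the following recursion, starting with $\xi_0=\mu$:
$$\nu_n=\min(\theta\setminus\operatorname{dom}d_{\xi_n}),\qquad \xi_{n+1}=\min\{\xi:\nu_n\in\operatorname{dom}d_\xi\},\qquad c(n)=d_{\xi_{n+1}}(\nu_n).$$
For our generic $G$, no $d_\xi$ with $\xi<\lambda$ is total. Thus the recursion never stops, $\xi_n<\xi_{n+1}<\lambda$, and $c\in2^\omega\cap M_\lambda$. Put $\delta=\sup_n\xi_n$.

If two generics agree on $\mathbb A_\xi$, and $\xi_n\le\xi$ for one of them, then they produce the same $\xi_0,\dots,\xi_n$, the same $\nu_n$, and the same $c{\restriction}n$. The statement "the recursion never stops and $\sup_n\xi_n=\delta$" can be evaluated in the $\mathbb A_\delta$-extension, where $c$ is then computed. Fix $v\in G|\delta$ forcing this statement. We show that $v$ forces $c$ to be Cohen over the $\mathbb A_\mu$-extension.

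Let $w\le v$ be in $\mathbb A_\delta$, and let $\dot D$ be an $\mathbb A_\mu$-name for a dense subset of $2^{<\omega}$. We use the following observation.

> $(\dagger)$ Suppose $H$ is generic, $\xi=\xi_n^H$, $w\in H|\xi$ and $i<2$. Then there is a generic $H'$ with $H'|\xi=H|\xi$ and $c^{H'}(n)=i$.

Indeed, for $\nu=\nu_n^H$, no condition of $H|\xi$ decides $\check\nu\in\dot x$. Since $\mathbb A_\xi$ is a complete suborder, $H|\xi$ extends to a $\mathbb P$-generic giving either prescribed answer. This proves $(\dagger)$.

Take a generic $H\ni w$, and $n$ with $w\in H|\xi_n^H$. Choose $s\in\dot D^H$ extending $c^H{\restriction}n$. Applying $(\dagger)$ successively at $n,n+1,\dots,|s|-1$ gives a generic $H'\ni w$ with $H'|\mu=H|\mu$ and $s\subseteq c^{H'}$. So $w$ does not force that $c$ avoids $\dot D$. Hence $c^G$ is Cohen over $V[G|\mu]$, and therefore over $M_\mu$.

For the last assertion of (2), note that when $V\models\mathsf{ZFC}$, every subset of $V$ in $M_\lambda$ is coded by a set of ordinals through a bijection in $V$. Conversely, a Cohen real over $M_\mu$ witnesses $M_\mu\not\equiv_1M_\lambda$. ∎

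**Proof of (3).** Use the construction of §5.1, with first step $\mathscr S_0$, so that $M_1=M$. When $\alpha$ is zero or a successor, $\operatorname{ch}(\varnothing)$ is the union of proper initial segments $\emptyset=J_0\subsetneq J_1\subsetneq\cdots$. Put
$$X_n=\Big\{\bigcup_{s\in J_{n+1}\setminus J_n}a_s^{f(s)}:\ f\in\mathbb Q,\ \operatorname{dom}f=J_{n+1}\Big\}.$$
By (3), $\langle X_n:n<\omega\rangle$ has a hereditarily symmetric name fixed by $\mathcal G$.

For the remaining iterands, use the forcings consisting of a top condition above the antichain $X_n$, with trivial groups. They are atomic, so no finite stage after the first adds a set. In their finite support iteration, the conditions whose support is an initial segment of $\omega$ are dense. Taking unions identifies them with the dense subset $\{q_f:\operatorname{dom}f=J_n\text{ for some }n\}$ of $\mathbb P_1$, and this identification commutes with $\mathcal G$. So $M_\omega=M[G_1]$. Theorems A and B(1) give $M_1\equiv_\alpha M_\omega$ and $M_1\not\equiv_{\alpha+1}M_\omega$. ∎
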